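\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ca}{\mathcal}

\title{A short proof of the Di Braccio--Patel theorem\\ on monochromatic cycle partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Di Braccio and Patel proved that, for $r\ge2$ and $\delta\in(0,1/2)$, every large $r$-edge-coloured graph on $n$ vertices with minimum degree at least $(1-\delta)n$ has a partition into
\[\ca O\left(r\log r\left\lceil\frac{r}{\log(1/\delta)}\right\rceil\right)\]
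monochromatic cycles, and that this is best possible up to the factor $\log r$. We give a short proof of both statements. Like the original, it quotes the $\ca O(r^2)$ bound of Kor\'andi, Lang, Letzter and Pokrovskiy in the range where that bound already suffices. Everything else is elementary: the regularity lemma, the blow-up lemma and sublinear expanders are replaced by classical theorems of Hall, P\'osa, Erd\H{o}s--Gallai and Bollob\'as.
\end{abstract}

\section{Introduction}

Given a graph $G$ whose edges are coloured with $r$ colours, let $cp(G)$ be the least number of monochromatic cycles whose vertex sets partition $V(G)$.\footnote{As usual, single vertices, single edges and the empty graph count as cycles.} Erd\H{o}s, Gy\'arf\'as and Pyber \cite{EGP} showed that $cp(G)=\ca O(r^2\log r)$ whenever $G$ is complete. For large complete graphs, Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi \cite{GRSS} lowered this to $100r\log r$ by means of the regularity lemma. In the other direction, Li and Wang \cite{LW} recently found colourings of arbitrarily large complete graphs that need $(1-o(1))r\log\log r$ cycles.

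Letzter \cite{Let} and Pokrovskiy \cite{Pok} asked what happens when completeness is relaxed to a condition on the minimum degree $\delta(G)$. Following \cite{DP}, put
\[cp_r(\delta):=\limsup_{n\to\infty}\ \max_G\ cp(G),\]
where $G$ ranges over the $r$-edge-coloured graphs on $n$ vertices with $\delta(G)\ge(1-\delta)n$. Kor\'andi, Lang, Letzter and Pokrovskiy \cite{KLLP} proved that $cp_r(\delta)=\ca O(r^2)$ for all $\delta<1/2$. Di Braccio and Patel \cite{DP} then determined, up to a logarithmic factor, how this quadratic bound improves as $\delta$ decreases. The purpose of this paper is to give a simpler proof of their theorem, which we state with the constants our argument provides.

\begin{thm}[Di Braccio and Patel]\label{thm:main}
For all $r\ge2$ and $\delta\in(0,1/2)$,
\[\frac r{12}\left\lceil\frac r{\log(1/\delta)}\right\rceil\;\le\;cp_r(\delta)\;\le\;10^9\,r\log r\left\lceil\frac r{\log(1/\delta)}\right\rceil.\]
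\end{thm}

If $r$ is bounded or $\delta\ge r^{-\ca O(1)}$, the upper bound is $\Omega(r^2)$, so it is contained in \cite{KLLP}. That result is quoted in \cite{DP} for bounded $r$ and for $\delta\ge1/r$, and we quote it for $r<200$ and for $\delta>r^{-26}$. In the remaining range, which is where the theorem improves on the order $r^2$, our proof uses only textbook results and works as soon as $n\ge r^{20}$. No result of \cite{DP} is assumed.

\subsection{Proof overview and organization}

The lower bound comes from the same hypergraph of Buci\'c, Kor\'andi and Sudakov \cite{BKS} as in \cite{DP}. We write down a coloured graph directly, so no translation between colourings and hypergraphs is needed.

The proof of the upper bound in \cite{DP} covers a reduced graph by triangles, barbells and connected matchings, and absorbs the exceptional vertices through linked families of hubs built from sublinear expanders. We return instead to the original scheme of \cite{EGP}: set aside a flexible structure, remove long cycles greedily, and absorb what is left. With $\ca O(r\log r)$ cycles, the greedy step reduces the leftover only to $n/r^{\ca O(1)}$ vertices. The scheme therefore requires the following two ingredients, each with only polynomial losses in $r$.
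\begin{itemize}
\item \emph{An absorption lemma} (Lemma~\ref{lem:absorption}). If $|A|\le|B|/r^6$ and each vertex of $A$ is adjacent to nearly all of $B$, then few cycles cover $A$ together with exactly $|A|$ vertices of $B$. The coloured neighbourhoods of one random vertex of $B$ give $r$ cycles covering most of $A$. Iterating this deals with sets $A$ of bounded size, and a Helly-type lemma reduces the general case to the bounded one.
\item \emph{A flexible set} (Lemma~\ref{lem:flexible}). For a prescribed $k$, there are sets $B\subseteq W$ with $|B|\ge n/r^6$ such that $W$ has a partition into $4r$ monochromatic cycles after any $k$ vertices of $B$ are deleted. We take $B$ to be the neighbourhood of a tight set in Hall's condition.
\end{itemize}

The Helly-type lemma for cycle partitions and the construction of the flexible set are the main new steps. Several other ideas are borrowed. Applying P\'osa's theorem to a graph that records large common neighbourhoods goes back to \cite{EGP}. Repeatedly shrinking a leftover through the neighbourhoods of a single vertex appears in \cite[Sections 4 and 5]{DP}, partly following \cite{GRSS}. Helly-type arguments were applied to covers by monochromatic components in \cite{BKS}. The plan of turning such a cover into cycles, at the price of a bounded leftover, is that of \cite{DP}.

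Section~\ref{sec:prelims} collects the tools, and Section~\ref{sec:lower} gives the lower bound. The two ingredients are proved in Sections~\ref{sec:absorption} and~\ref{sec:flexible} and combined in Section~\ref{sec:main}. Section~\ref{sec:remarks} records a consequence for complete graphs.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

Colours are taken from $[r]=\{1,\dots,r\}$. We write $N_c(v,S)$ for the set of vertices of $S$ joined to $v$ in colour $c$, and $\deg(v,S)$ for the number of neighbours of $v$ in $S$ in all colours. The number of edges and the independence number of a graph $F$ are $e(F)$ and $\alpha(F)$. Disjoint cycles are vertex-disjoint, all sets are finite, and logarithms are natural.

\subsection{Classical tools}

We need two theorems about cycles.

\begin{thm}[P\'osa; see \cite{Lov}]\label{thm:posa}
The vertex set of a graph $F$ can be partitioned into at most $\alpha(F)$ cycles, and hence into at most $\alpha(F)$ paths.
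\end{thm}

\begin{thm}[Erd\H{o}s--Gallai \cite{EG}]\label{thm:EG}
If $F$ has $v\ge1$ vertices and its longest cycle has $\ell$ vertices, then $2e(F)\le\ell(v-1)$.
\end{thm}

\begin{corollary}\label{cor:EG}
A graph with $q$ ordered pairs of distinct non-adjacent vertices has a cycle missing at most $\sqrt q$ vertices.
\end{corollary}

\begin{proof}
We may assume that the graph is non-empty. With $F,v,\ell$ as above,
\[q=v(v-1)-2e(F)\ge(v-\ell)(v-1)\ge(v-\ell)^2.\qedhere\]
\end{proof}

We also need two theorems about families of sets. A \emph{transversal} of a family is a set meeting all its members. \emph{Distinct representatives} for a family $(M(a))_{a\in P}$ are distinct elements $b_a\in M(a)$, one for each $a\in P$. For $Y\subseteq P$ we write $M(Y):=\bigcup_{a\in Y}M(a)$.

\begin{thm}[Hall \cite{Hall}]\label{thm:hall}
If $|M(Y)|\ge|Y|$ for all $Y\subseteq P$, then $(M(a))_{a\in P}$ has distinct representatives.
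\end{thm}

\begin{thm}[Bollob\'as \cite{Bol}]\label{thm:bollobas}
Let $\ca F$ be a family of sets of size at most $r$. If every subfamily with at most $\binom{r+t}r$ members has a transversal of size at most $t$, then so does $\ca F$.
\end{thm}

Finally, we use Chernoff's inequality once, in the following form \cite[Theorems 2.1 and 2.10]{JLR}. If $M\subseteq Q$ and $U$ is a uniformly random $p$-element subset of $Q$, then
\begin{equation}\label{eq:chernoff}
\mathbb P\big(|M\cap U|\le\mu/2\big)\le e^{-\mu/8},\qquad\text{where }\mu=p|M|/|Q|.
\end{equation}

\subsection{Rings}

Let $A$ and $B\neq\varnothing$ be disjoint sets of vertices in an $r$-edge-coloured graph $G$. To build a cycle alternating between $A$ and $B$, we first choose its vertices in $A$ and fill in those of $B$ later.

\begin{defn}[ring]\label{defn:ring}
For $c\in[r]$ and $\eta\in(0,1/2]$, let $H_c(\eta)$ be the graph whose vertices are the $a\in A$ with $|N_c(a,B)|\ge2\eta|B|$, in which distinct vertices $a,a'$ are adjacent when
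\[|N_c(a,B)\cap N_c(a',B)|\ge\eta^2|B|.\]
An \emph{$\eta$-ring} of colour $c$ is a cycle of $H_c(\eta)$ with a fixed orientation.
\end{defn}

\begin{fact}\label{fact:alpha}
$\alpha(H_c(\eta))<1/\eta$.
\end{fact}

\begin{proof}
Suppose that $q:=\lceil1/\eta\rceil$ vertices are independent. Since $(q-1)\eta<1$, the union of their $c$-coloured neighbourhoods in $B$ has size at least
$2q\eta|B|-\binom q2\eta^2|B|>\frac32q\eta|B|>|B|$, a contradiction.
\end{proof}

For a vertex $a$ on an $\eta$-ring of colour $c$, let $a^+$ be its successor. On a one-vertex ring $a^+=a$, and on a two-vertex ring each vertex succeeds the other. The \emph{candidate set} of $a$ is
\begin{equation}\label{eq:candidates}
M(a):=N_c(a,B)\cap N_c(a^+,B),\qquad\text{and it satisfies}\qquad|M(a)|\ge\eta^2|B|.
\end{equation}

\begin{fact}\label{fact:lift}
Suppose that $A$ is partitioned into $q$ rings, possibly with different values of $\eta$, and that $(b_a)_{a\in A}$ are distinct representatives for the candidate sets. Then $A\cup\{b_a:a\in A\}$ can be partitioned into $q$ monochromatic cycles of $G$.
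\end{fact}

\begin{proof}
Insert $b_a$ between $a$ and $a^+$ for each $a$. Rings on one or two vertices become edges and $4$-cycles, respectively.
\end{proof}

\section{Lower bound}\label{sec:lower}

The following construction is a graph version of the hypergraph used in \cite{BKS,DP}.

\begin{lem}\label{lem:lower}
For $r\ge2$ and $\delta\in(0,1/2)$, we have $cp_r(\delta)\ge\frac r{12}\lceil r/\log(1/\delta)\rceil$.
\end{lem}

\begin{proof}
Put $L:=\log(1/\delta)$, $h:=\lfloor r/2\rfloor$ and $m:=\max\{1,\lfloor h/L\rfloor\}$. Then $(1-1/m)^h<\delta$. Indeed, this is trivial if $m=1$, and otherwise $(1-1/m)^h<e^{-h/m}\le e^{-L}$.

Let $A$ be the set of all functions $a\colon I\to[m]$ with $I\subseteq[r-1]$ and $|I|=h$, and let $B:=[m]^{r-1}\times[N]$. Define $G$ on $A\cup B$ as follows. The set $A$ is independent, and $B$ is complete in colour $r$. Vertices $a\in A$ and $b\in B$ are adjacent if $a(i)=b_i$ for some $i$ in the domain of $a$, and the least such $i$ is the colour of $ab$. Each $a\in A$ is non-adjacent to exactly $(1-1/m)^h|B|$ vertices of $B$, and $|A|$ does not depend on $N$. Hence $\delta(G)\ge(1-\delta)|V(G)|$ for all large $N$.

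Every monochromatic cycle meeting $A$ can be given a label $(i,j)\in[r-1]\times[m]$ such that $a(i)=j$ for all its vertices $a\in A$. This is clear for a single vertex. Any other such cycle has a colour $i<r$, and the two ends of each of its edges agree in coordinate $i$.

Now take fewer than $(r-h)m$ monochromatic cycles. There are at most $r-h-1$ coordinates $i$ for which all $m$ labels $(i,j)$ occur. So we can choose a set $I\subseteq[r-1]$ of $h$ coordinates and, for each $i\in I$, a label $(i,a(i))$ that does not occur. The resulting vertex $a\in A$ is uncovered. Thus $cp(G)\ge(r-h)m\ge rm/2$. Finally, $r\le3h$ gives $\lceil r/L\rceil\le3\lceil h/L\rceil\le6m$.
\end{proof}

\section{Absorption}\label{sec:absorption}

This section proves the first ingredient. Its counterpart \cite[Lemma 4.1]{DP} requires $|A|\le|B|/r^{40r}$.

\begin{lem}\label{lem:absorption}
Let $r\ge200$ and $\delta\in[e^{-r},r^{-3}]$. Let $A$ and $B\ne\varnothing$ be disjoint vertex sets in an $r$-edge-coloured graph, with $|A|\le|B|/r^6$ and $\deg(a,B)\ge(1-\delta)|B|$ for all $a\in A$. Then there is a set $B'\subseteq B$ with $|B'|=|A|$ such that $A\cup B'$ can be partitioned into at most
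\[\frac{14r^2\log r}{\log(1/\delta)}\]
monochromatic cycles.
\end{lem}

We first show that $r$ rings cover most of any subset of $A$. Iteration alone would give a bound that grows with $|A|$, and Section~\ref{sec:helly} removes this dependence. No vertex of $B$ is used up until all the rings have been found.

\subsection{Covering most of a set}

\begin{lem}\label{lem:shrink}
In the setting of Lemma~\ref{lem:absorption}, let $\eta\in[\delta,r^{-3}]$. Every set $Z\subseteq A$ contains at most $r$ disjoint $\eta$-rings that together miss at most $\sqrt\eta\,|Z|$ of its vertices.
\end{lem}

\begin{proof}
Choose $b\in B$ uniformly at random, and for $c\in[r]$ let
\[Z_c:=N_c(b,Z)\cap V(H_c(\eta)).\]
These sets are disjoint. If $a\in Z$ lies in none of them, then either $ab$ is not an edge, or its colour $c$ satisfies $|N_c(a,B)|<2\eta|B|$. This has probability at most $\delta+2r\eta$.

Let $q_c$ count the ordered pairs of distinct vertices of $Z_c$ that are non-adjacent in $H_c(\eta)$. Two non-adjacent vertices of $H_c(\eta)$ are both joined to $b$ in colour $c$ with probability less than $\eta^2$. Therefore $\mathbb E\sqrt{q_c}\le\sqrt{\mathbb E q_c}\le\eta|Z|$. By Corollary~\ref{cor:EG}, each $Z_c$ contains an $\eta$-ring missing at most $\sqrt{q_c}$ of its vertices. The expected number of vertices of $Z$ outside these $r$ rings is thus at most
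\[(\delta+2r\eta+r\eta)|Z|\le4r\eta|Z|\le\sqrt\eta\,|Z|,\]
as $4r\sqrt\eta\le4/\sqrt r\le1$. Some choice of $b$ does at least as well as the expectation.
\end{proof}

\subsection{A Helly-type lemma}\label{sec:helly}

Call $D\subseteq V(F)$ a \emph{connector} of a graph $F$ if, whenever $x,y\notin D$ lie in the same component of $F$ (possibly $x=y$), there is a non-empty path in $F[D]$ whose first vertex is adjacent to $x$ and whose last vertex is adjacent to $y$. The next argument is due to Duchet and Meyniel \cite{DM}.

\begin{fact}\label{fact:connector}
Every graph $F$ has a connector of size at most $2\alpha(F)$.
\end{fact}

\begin{proof}
The independence number is additive over components, so we may assume that $F$ is connected. Start with $D$ equal to a single vertex. While some vertex $z$ is at distance exactly two from $D$, add to $D$ both $z$ and a vertex joining it to $D$. The starting vertex and the vertices $z$ form an independent set, so $|D|\le2\alpha(F)$. At the end, $F[D]$ is connected and every other vertex has a neighbour in $D$.
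\end{proof}

\begin{lem}\label{lem:helly}
Let $r,t,\alpha\ge1$ be integers, and let $H_1,\dots,H_r$ be graphs with $V(H_c)\subseteq A$ and $\alpha(H_c)\le\alpha$. Suppose that every $Z\subseteq A$ with
\[|Z|\le\max\left\{\binom{r+t}r,\ 2r\alpha^2\right\}\]
can be partitioned into at most $t$ cycles, each lying in some $H_c$. Then $A$ can be partitioned into at most $2t$ such cycles.
\end{lem}

\begin{proof}
For each $(c,j)\in[r]\times[\alpha]$ in turn, use Fact~\ref{fact:connector} to choose a connector $D_{c,j}$, of size at most $2\alpha$, of the graph obtained from $H_c$ by deleting all previously chosen sets. These sets are disjoint, and their union $D$ has size at most $2r\alpha^2$. The graph in which $D_{c,j}$ was chosen contains $H_c-D$. So any two vertices in one component of $H_c-D$ can be joined in $H_c$ through $D_{c,j}$, for every $j$.

For $a\in A\setminus D$, let $E_a$ be the set of pairs $(c,K)$ such that $K$ is a component of $H_c-D$ containing $a$. Then $|E_a|\le r$. Any $Z\subseteq A\setminus D$ with $|Z|\le\binom{r+t}r$ is partitioned by at most $t$ cycles. These avoid $D$, so each lies in a component of some $H_c-D$. Hence $\{E_a:a\in Z\}$ has a transversal of size at most $t$. By Theorem~\ref{thm:bollobas}, some set $\ca K$ of at most $t$ pairs meets every $E_a$. Assign each $a\in A\setminus D$ to one pair in $E_a\cap\ca K$.

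Fix $c$, and let $X_c$ be the set of vertices assigned to pairs with first entry $c$. By Theorem~\ref{thm:posa}, $H_c[X_c]$ has a partition into at most $\alpha$ non-empty paths $P_1,P_2,\dots$. Each of them lies in a component $K$ of $H_c-D$ with $(c,K)\in\ca K$. For each such $K$, order the paths in $K$ cyclically, and join the last vertex of each $P_j$ to the first vertex of the next path through $D_{c,j}$. This gives one cycle of $H_c$ for each such $K$.

Do this for every $c$. No set $D_{c,j}$ is used twice, so we obtain at most $t$ disjoint cycles covering $A\setminus D$. The uncovered vertices all lie in $D$, so by hypothesis they can be partitioned into at most $t$ further cycles.
\end{proof}

\subsection{Covering every vertex}

\begin{proof}[Proof of Lemma~\ref{lem:absorption}]
Write $L:=\log(1/\delta)$, so that $3\log r\le L\le r$. Set $\eta_0:=r^{-3}$ and $\eta_{i+1}:=\max\{\delta,\eta_i^{5/4}\}$, and let $\ell$ be the first index with $\eta_\ell=\delta$. Since $\eta_0\le e^{-1}$ and $\delta\ge e^{-r}$, we have $\ell\le\lceil\log r/\log(5/4)\rceil\le5\log r$.

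Let $A_0:=A$. For $0\le i<\ell$, obtain $A_{i+1}$ from $A_i$ by removing the at most $r$ rings given by Lemma~\ref{lem:shrink} with $\eta=\eta_i$. As $\eta_i^{5/2}\le\eta_{i+1}^2$, induction gives
\begin{equation}\label{eq:sizes}
|A_i|\le\eta_i^2|B|\qquad\text{for }0\le i\le\ell.
\end{equation}

Next we partition $A_\ell$ into $\delta$-rings. Let $s:=\lceil4r\log r/L\rceil$, so that $\delta^{s/2}\le r^{-2r}$. By $s$ applications of Lemma~\ref{lem:shrink} with $\eta=\delta$, every $Z\subseteq A_\ell$ with $|Z|<r^{2r}$ can be partitioned into at most $t:=rs$ such rings. By Fact~\ref{fact:alpha}, each $H_c(\delta)$ has independence number at most $\alpha:=\lfloor1/\delta\rfloor\le e^r$. Moreover $s+1\le2r$, and so
\[\binom{r+t}r\le\big(e(s+1)\big)^r\le(2er)^r<r^{2r}\qquad\text{and}\qquad2r\alpha^2\le2re^{2r}<r^{2r}.\]
Thus Lemma~\ref{lem:helly}, applied to the graphs $H_c(\delta)$ restricted to $A_\ell$, partitions $A_\ell$ into at most $2rs$ $\delta$-rings. We now have a partition of $A$ into at most
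\[r\ell+2rs\le5r\log r+2r+\frac{8r^2\log r}L\le\frac{14r^2\log r}L\]
rings.

By Fact~\ref{fact:lift}, it remains to find distinct representatives for the candidate sets. Choose them greedily, first for the vertices of $A_\ell$, then for those of $A_{\ell-1}\setminus A_\ell$, and so on. Consider $a\in A$, and let $i$ be the largest index with $a\in A_i$. When $a$ is reached, fewer than $|A_i|$ representatives have been chosen. Since $a$ lies on an $\eta_i$-ring, \eqref{eq:candidates} and \eqref{eq:sizes} give $|M(a)|\ge|A_i|$, so an unused candidate is available.
\end{proof}

\section{Finding a flexible set}\label{sec:flexible}

We cannot control which vertices of $B$ are used by Lemma~\ref{lem:absorption}, but we know how many. The second ingredient is designed accordingly.

\begin{lem}\label{lem:flexible}
Let $r\ge200$, $n\ge r^{20}$ and $1\le k\le n/r^3$ be integers. Let $G$ be an $r$-edge-coloured graph on $n$ vertices with $\delta(G)\ge3n/4$. Then there are sets $B\subseteq W\subseteq V(G)$, with $|B|\ge n/r^6$ and $|W|\le3n/r^3$, such that $W\setminus B'$ can be partitioned into at most $4r$ monochromatic cycles for every $k$-element set $B'\subseteq B$.
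\end{lem}

We will keep a family of rings fixed and vary only the representatives, which turns the problem into one about matchings. The property we need is similar to that of Montgomery's robustly matchable bipartite graphs \cite{Mon}. It can be found inside any family of large sets, using the standard notion of surplus (see \cite{LP}).

\begin{lem}\label{lem:surplus}
Let $p,k\ge1$ be integers, let $|P|=p$, and let $(M(a))_{a\in P}$ be subsets of a set $Q$, each of size at least $p+k$. Let $U_0\subseteq Q$ have size $p$. Then there are sets $B\subseteq R\subseteq Q$ with $|R|=p+k$ such that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{it:large} $B\supseteq M(a)\cap U_0$ for some $a\in P$, and
\item\label{it:robust} for every $k$-element set $B'\subseteq B$, the family $(M(a))_{a\in P}$ has distinct representatives forming exactly the set $R\setminus B'$.
\end{enumerate}
\end{lem}

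\begin{proof}
Define the \emph{surplus} of $U\subseteq Q$ by
\[\sigma(U):=\min_{\varnothing\ne Y\subseteq P}\big(|M(Y)\cap U|-|Y|\big).\]
Taking $Y=P$ shows that $\sigma(U_0)\le0$, while $\sigma(Q)\ge k$ by assumption. Adding one element to $U$ increases its surplus by $0$ or $1$, so some $U\supseteq U_0$ has $\sigma(U)=k$. Let $X$ attain the minimum for this $U$, and put $B:=M(X)\cap U$. Then $|B|=|X|+k$, and \ref{it:large} holds for any $a\in X$.

Every $Y\subseteq P\setminus X$ satisfies
\[|M(Y)\cap(U\setminus B)|=|M(X\cup Y)\cap U|-|B|\ge|Y|.\]
By Theorem~\ref{thm:hall}, the sets $M(a)$ with $a\in P\setminus X$ have distinct representatives in $U\setminus B$. Let $R$ consist of these representatives together with $B$, so that $|R|=p+k$.

Now let $B'\subseteq B$ have size $k$. For non-empty $Y\subseteq X$ we have $M(Y)\cap U\subseteq B$, and hence
\[|M(Y)\cap(B\setminus B')|\ge|M(Y)\cap U|-k\ge|Y|.\]
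So the sets $M(a)$ with $a\in X$ have distinct representatives in $B\setminus B'$. As $|B\setminus B'|=|X|$, every element of $B\setminus B'$ is used. This proves \ref{it:robust}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flexible}]
Let $p:=\lfloor n/r^3\rfloor\ge k$. Every vertex has at least $3n/(4r)$ neighbours in some colour, and one colour $c$ serves for at least $n/r$ vertices. Let $P$ consist of $p$ of these vertices, and let $Q:=V(G)\setminus P$. Then $|N_c(a,Q)|\ge3n/(4r)-p\ge|Q|/(2r)$ for all $a\in P$.

Apply Definition~\ref{defn:ring} to the pair $(P,Q)$ with $\eta:=1/(4r)$. The graph $H_c(\eta)$ has vertex set $P$. By Fact~\ref{fact:alpha} and Theorem~\ref{thm:posa}, $P$ can be partitioned into at most $4r$ $\eta$-rings. By \eqref{eq:candidates}, their candidate sets satisfy
\[|M(a)|\ge\frac{|Q|}{16r^2}\ge\frac n{32r^2}\ge2p\ge p+k.\]

Choose a $p$-element set $U_0\subseteq Q$ uniformly at random. By \eqref{eq:chernoff}, the probability that $|M(a)\cap U_0|\le p/(32r^2)$ for some $a\in P$ is at most $pe^{-p/(128r^2)}\le pe^{-\sqrt p}<1$. So we may fix $U_0$ with $|M(a)\cap U_0|\ge p/(32r^2)\ge n/r^6$ for all $a\in P$.

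Take $B\subseteq R\subseteq Q$ from Lemma~\ref{lem:surplus} and put $W:=P\cup R$. Then $|W|=2p+k\le3n/r^3$, and $|B|\ge n/r^6$ by \ref{it:large}. The required partitions are given by \ref{it:robust} and Fact~\ref{fact:lift}.
\end{proof}

\section{Proof of main theorem}\label{sec:main}

We first prove the upper bound in the range that we do not take from \cite{KLLP}.

\begin{thm}\label{thm:upper}
Let $r\ge200$, $n\ge r^{20}$ and $\delta\in(0,r^{-26}]$. Let $G$ be an $r$-edge-coloured graph on $n$ vertices in which each vertex is non-adjacent to at most $\delta n$ others. Then
\[cp(G)\le100\,r\log r\left\lceil\frac r{\log(1/\delta)}\right\rceil.\]
\end{thm}

\begin{proof}
The bound is the same for all $\delta\le e^{-r}$, and $e^{-r}\le r^{-26}$. We may therefore assume that $\delta\ge e^{-r}$, that is, $L:=\log(1/\delta)\le r$.

Let $k:=\lfloor n/r^{12}\rfloor$, take $B\subseteq W$ from Lemma~\ref{lem:flexible}, and fix any set $S$ of $k$ vertices outside $W$. The role of $S$ is to make the final leftover have size exactly $k$. Both $S$ and $B$ have at least $n/r^{13}$ vertices. So for $X\in\{S,B\}$ and every vertex $v\notin X$,
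\begin{equation}\label{eq:degrees}
\deg(v,X)\ge(1-\delta r^{13})|X|\ge(1-\sqrt\delta\,)|X|.
\end{equation}
Note also that $\sqrt\delta\in[e^{-r},r^{-3}]$.

Starting from $T:=V(G)\setminus(W\cup S)$, repeatedly remove from $T$ a longest monochromatic cycle of $G[T]$, until $|T|\le n/r^{19}$. Before each removal, $\delta(G[T])\ge|T|-1-\delta n\ge|T|/2$, so some colour has at least $|T|^2/(4r)$ edges in $T$. By Theorem~\ref{thm:EG}, the cycle removed has at least $|T|/(2r)$ vertices. After $j$ removals we thus have $|T|\le ne^{-j/(2r)}$, so there are at most $\lceil38r\log r\rceil$ of them. If $|T|$ is now odd, remove one more vertex as a cycle. We have used at most $39r\log r$ cycles so far.

Split $T$ into two sets $T_1,T_2$ of equal size. Since $|T_1|\le n/r^{19}\le|S|/r^6$, by \eqref{eq:degrees} we may apply Lemma~\ref{lem:absorption} to $(T_1,S)$ with $\sqrt\delta$ in place of $\delta$. This partitions $T_1\cup S'$ into at most $28r^2\log r/L$ monochromatic cycles, for some $S'\subseteq S$ with $|S'|=|T_1|=|T_2|$.

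The uncovered vertices outside $W$ now form the set $A:=T_2\cup(S\setminus S')$, whose size is exactly $k\le|B|/r^6$. Apply Lemma~\ref{lem:absorption} in the same way to $(A,B)$. This partitions $A\cup B'$ into at most $28r^2\log r/L$ monochromatic cycles, for some $B'\subseteq B$ with $|B'|=k$.

What remains is $W\setminus B'$, which has a partition into at most $4r$ monochromatic cycles by the choice of $W$. As $L\le r$, we conclude that
\[cp(G)\le39r\log r+\frac{56r^2\log r}L+4r\le\frac{100r^2\log r}L.\qedhere\]
\end{proof}

For all other parameters, the known quadratic bound is enough.

\begin{thm}[Kor\'andi, Lang, Letzter and Pokrovskiy \cite{KLLP}]\label{thm:KLLP}
If $r\ge2$ and $n$ is large enough in terms of $r$, then $cp(G)\le10^7r^2$ for every $r$-edge-coloured graph $G$ on $n$ vertices with $\delta(G)\ge n/2+1200r\log n$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
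The lower bound is Lemma~\ref{lem:lower}. If $r\ge200$ and $\delta\le r^{-26}$, the upper bound follows from Theorem~\ref{thm:upper}. Otherwise, either $r<200$ and so $r\le40\log r$, or $\log(1/\delta)<26\log r$. In both cases
\[r^2\le40\,r\log r\left\lceil\frac r{\log(1/\delta)}\right\rceil.\]
Since $\delta<1/2$, we have $(1-\delta)n\ge n/2+1200r\log n$ for large $n$, and Theorem~\ref{thm:KLLP} completes the proof.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

The bound of \cite{GRSS} for complete graphs was proved for $n$ large enough to apply the regularity lemma. Because Theorem~\ref{thm:upper} only needs $n$ to be polynomial in $r$, this assumption can be dropped.

\begin{corollary}
For $r\ge200$ and every $n$, each $r$-edge-coloured $K_n$ can be partitioned into at most $100r\log r$ monochromatic cycles.
\end{corollary}

\begin{proof}
For $n\ge r^{20}$, apply Theorem~\ref{thm:upper} with $\delta=e^{-r}$. Now suppose that $n<r^{20}$. By Theorem~\ref{thm:EG}, any $v$ vertices contain a monochromatic cycle on at least $v/r$ of them. So $\lceil20r\log r\rceil$ greedy removals leave no vertex uncovered.
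\end{proof}

The order of magnitude of $cp_r(\delta)$ is not settled by Theorem~\ref{thm:main}. The colourings of Li and Wang \cite{LW} give $cp_r(\delta)\ge(1-o(1))r\log\log r$ for every $\delta$. Hence the factor $\log r$ in the upper bound cannot be replaced by a constant when $\delta\le e^{-r}$.

\end{document}
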